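# Homoclinic groups of expansive algebraic actions beyond polycyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung and Li proved that, for expansive algebraic actions of polycyclic-by-finite groups, the homoclinic group determines the entropy and the Pinsker factor. We prove their theorem, without assuming finite presentation, for a class of amenable groups that contains all torsion-free locally nilpotent groups, all free solvable groups, and all finitely generated amenable linear groups in characteristic zero. Among finitely generated groups that are metabelian, or amenable and linear, the theorem holds exactly for the virtually torsion-free ones. We also construct a finitely presented expansive algebraic action of a metabelian group with positive entropy and no nonzero homoclinic point. This answers a question of Barbieri, García-Ramos and Li.

## 1. Results

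Discrete groups and modules being acted on or acting are countable, and modules are left modules. An *algebraic action* of an amenable group $\Gamma$ is an action by automorphisms of a compact metrizable abelian group $X$. It is *finitely presented* if the $\mathbb Z\Gamma$-module $\widehat X$ is. Write $h(X)$ for its entropy, $\Delta(X)=\{x: sx\to0\text{ as }s\to\infty\}$ for its homoclinic group, and $\mathrm{IE}(X)$ for its IE group. The latter is the closed invariant subgroup for which $X/\mathrm{IE}(X)$ is the largest zero-entropy factor [CL, Theorem 7.4]. Consider the following statements.

* **(H1)** If $G\le\Delta(X)$ is an invariant subgroup with the same closure as $\Delta(X)$, regarded as a discrete group, then $h(X)=h(\widehat G)$.
* **(H2)** $\Delta(X)$ is a dense subgroup of $\mathrm{IE}(X)$.
* **(H3)** $h(X)>0$ if and only if $\Delta(X)\ne0$.
* **(H4)** Haar measure has completely positive entropy if and only if $\Delta(X)$ is dense in $X$.

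### Previous results

The following is known for expansive algebraic actions.

* For $\mathbb Z^d$, Lind and Schmidt [LS] proved (H3) and (H4), and Einsiedler and Schmidt [ES] proved (H1) with $G=\Delta(X)$.
* Chung and Li [CL, Theorem 1.2] proved (H1)–(H4) for polycyclic-by-finite groups. Their proof needs $\mathbb Z\Gamma$ to be Noetherian.
* Meyerovitch [Me] gave an action of $\bigoplus_{\mathbb N}\mathbb Z/2$ that violates (H3). It is not finitely presented.
* Barbieri, García-Ramos and Li [BGL] proved (H2)–(H4) for *finitely presented* actions of amenable groups that satisfy the strong Atiyah conjecture and have finite subgroups of bounded order. After their Theorem 1.1 they leave open whether the hypotheses on the group can be reduced to amenability. See also [GL, §5.1].

### New results

**Theorem A.** *Let $\Gamma$ be amenable. Suppose that a finite-index subgroup $\Gamma_1$ has a torsion-free locally nilpotent normal subgroup $N$ such that every nontrivial subgroup of $\Gamma_1/N$ maps onto $\mathbb Z$. Then every expansive algebraic action of $\Gamma$ satisfies (H1)–(H4).*

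The case $N=1$ includes all polycyclic-by-finite groups, $\mathbb Z\wr\mathbb Z$, and all free solvable groups. Other examples are $\mathbb Q^d$, the rational Heisenberg group and the groups $BS(1,n)$. To my knowledge, for the groups in Theorem A that are not polycyclic-by-finite, (H2)–(H4) were known only for finitely presented actions, and (H1) was not known even for these.

**Corollary B.** *Let $\Gamma$ be finitely generated, and either metabelian, or amenable and linear over a field. If $\Gamma$ is virtually torsion-free, all its expansive algebraic actions satisfy (H1)–(H4). Otherwise it has an expansive algebraic action for which all four statements fail.*

**Theorem C.** *Let $L=(\mathbb Z/2)\wr\mathbb Z$. The metabelian group $L\times L\times\mathbb Z$ has a finitely presented expansive algebraic action with $h(X)\ge\frac12\log2$ and $\Delta(X)=0$.*

Thus (H1)–(H3) fail for finitely presented expansive actions of amenable groups. I do not decide whether (H4) can fail for such actions, or whether Theorem A holds for all torsion-free amenable groups.

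To prove Theorem A we replace the Noetherian property by finite length modulo zero-entropy modules. Section 3 shows that this suffices, and Sections 4 and 5 establish it. Sections 6 and 7 prove Corollary B and Theorem C.

## 2. Entropy and length of modules

For a $\mathbb Z\Gamma$-module $M$ put $\operatorname{ent}_\Gamma(M)=h(\widehat M)$. This is additive on short exact sequences [Li, Corollary 6.3]. Peters' formula [CL, Theorem 9.3] states that
$$\operatorname{ent}_\Gamma(M)=\sup_E\operatorname{ent}_\Gamma(E),\qquad \operatorname{ent}_\Gamma(E)=\lim_F\frac1{|F|}\log\Big|\sum_{s\in F}sE\Big|.$$
Here $E\subset M$ is finite and nonempty, and the finite set $F\subset\Gamma$ becomes more and more right invariant. We use the following standard properties.

* Entropy is continuous along increasing unions of submodules. It is unchanged by twisting with an automorphism of $\Gamma$.
* Restriction to a finite-index subgroup multiplies entropy by the index.
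* Induction, $\operatorname{Ind}_H^\Gamma M=\mathbb Z\Gamma\otimes_{\mathbb ZH}M$, preserves the entropy of $M$ and of each finite subset of $M$. This follows by splitting $F$ along left cosets of $H$.
* If $D=C\rtimes\langle t\rangle$ with $t$ of infinite order, the sets $F=F_C\{1,t,\dots,t^{n-1}\}$, with $F_C\subset C$, give
$$\operatorname{ent}_D(E)=\lim_n\tfrac1n\operatorname{ent}_C(E+tE+\dots+t^{n-1}E).\tag{1}$$

Call $M$ *null* if $\operatorname{ent}(M)=0$. Let $\lambda_\Gamma(M)$ be the supremum of the lengths $r$ of chains of submodules $W_0\subset\dots\subset W_r$ with no null factor. Null modules form a Serre class, and $\lambda$ is length in the quotient category. Hence $\lambda$ is additive on short exact sequences.

Call $M\neq0$ *critical* if, for every nonzero submodule $W$, the module $W$ is not null and $M/W$ is null. Nonzero submodules of critical modules are critical. Every module has a largest null submodule, so a module with finite $\lambda$ has a finite filtration whose factors are null or critical.

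Suppose $\Gamma$ is amenable and left-orderable. Then its group rings over $\mathbb Z$ and over fields are domains, and they are Ore domains by Tamari's theorem. For $0\ne f\in\mathbb Z\Gamma$, the module $\mathbb Z\Gamma/\mathbb Z\Gamma f$ has finite entropy [CL, Theorem 4.11]. Write $\lambda_\Gamma(f)$ for its $\lambda$.

**Definition.** A group $\Gamma$ has *property (F)* if it is amenable, left-orderable, and $\lambda_\Gamma(f)<\infty$ for all $0\ne f\in\mathbb Z\Gamma$.

## 3. Finite length implies duality

Let $\Delta^1(Y)$ be the group of $y\in Y$ such that $\sum_s|\langle sy,\chi\rangle-1|<\infty$ for all $\chi\in\widehat Y$. We use three facts from [CL] about algebraic actions of amenable groups.

* **(C1)** If $A\in M_k(\mathbb Z\Gamma)$ is invertible over $\ell^1(\Gamma)$, the dual $X_A$ of $\mathbb Z\Gamma^k/\mathbb Z\Gamma^kA$ is expansive. The group $\Delta(X_A)=\Delta^1(X_A)$ is dense and is isomorphic to $\mathbb Z\Gamma^k/\mathbb Z\Gamma^kA^*$. Every expansive algebraic action embeds in some $X_A$. (Theorem 3.1; Lemmas 3.7 and 5.4.)
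* **(C2)** If $\widehat Y$ is finitely generated, then $\Delta^1(Y)\subset\mathrm{IE}(Y)$. For any $Y$, positive entropy is equivalent to $\mathrm{IE}(Y)\ne0$, and completely positive entropy to $\mathrm{IE}(Y)=Y$. (Theorems 7.8 and 7.3; Corollary 8.4.)
* **(C3)** If $\widehat Y$ is a quotient of a finitely presented module of finite entropy, then $\operatorname{ent}(\Delta^1(Y))\le h(Y)$. (Theorem 9.1, with Theorem 4.11 and Proposition 4.3(5).)

The next proof adapts the duality argument of [CL, §9].

**Proposition 3.1.** *If a finite-index subgroup of $\Gamma$ has (F), then every expansive algebraic action of $\Gamma$ satisfies (H1)–(H4).*

*Proof.* Passing to a finite-index subgroup preserves expansiveness and $\Delta(X)$, and scales all entropies equally. So for (H1) we may assume that $\Gamma$ has (F).

Let $J$ be a finitely generated module of finite entropy. Since $\operatorname{ent}(\mathbb Z\Gamma)=\infty$, it is a quotient of a finite sum $\bigoplus_i\mathbb Z\Gamma/\mathbb Z\Gamma f_i$ with all $f_i\ne0$. Therefore
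$$\lambda(J)<\infty,\qquad \operatorname{ent}(\Delta^1(\widehat J))\le\operatorname{ent}(J).\tag{2}$$

Embed $X$ in $X_A$, and put $P=\widehat{X_A}$ and $Q=\Delta(X_A)$. Both modules are finitely generated. Both have finite entropy, being dual to expansive actions. Evaluation gives a nondegenerate invariant pairing of $P$ and $Q$, with $\sum_s|\langle sq,p\rangle-1|<\infty$ for all $p,q$. We claim that
$$\operatorname{ent}(Q/J^\perp)\le\operatorname{ent}(J),\qquad \operatorname{ent}(P/G^\perp)\le\operatorname{ent}(G)\tag{3}$$
for *all* submodules $J\subset P$ and $G\subset Q$. By symmetry it suffices to prove the first inequality.

If $J$ is finitely generated, this follows from (2), because $Q/J^\perp$ embeds in $\Delta^1(\widehat J)$. Moreover, no nonzero submodule $W$ of $Q/J^\perp$ is null. To see this, assume $W$ is cyclic. Some element of $J$ defines a nonzero point of $\Delta^1(\widehat W)$, so $\operatorname{ent}(W)>0$ by (C2).

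In general write $J$ as an increasing union of finitely generated submodules $J_n$. Each nonzero factor $J_n^\perp/J_{n+1}^\perp$ is non-null, and $\lambda(Q)<\infty$. So $J^\perp=J_n^\perp$ for large $n$, and (3) follows.

Taking $J=P$ and $G=Q$ in (3) gives $\operatorname{ent}(P)=\operatorname{ent}(Q)$. Now write $\widehat X=P/J$, so that $\Delta(X)=\Delta^1(X)=J^\perp$. Then
$$\operatorname{ent}(\Delta(X))=\operatorname{ent}(Q)-\operatorname{ent}(Q/J^\perp)\ge\operatorname{ent}(P)-\operatorname{ent}(J)=h(X).$$
The reverse inequality is (2), applied to $\widehat X$. So $h(X)=\operatorname{ent}(\Delta(X))$.

The action on $Y=\overline{\Delta(X)}$ is expansive and has the same homoclinic group, so $h(Y)=h(X)$. If $G$ is as in (H1), then $\widehat Y=P/G^\perp$, and (3) gives
$$h(X)=h(Y)\le\operatorname{ent}(G)\le\operatorname{ent}(\Delta(X))=h(X).$$
This proves (H1).

Return to the original group $\Gamma$. Since $h(Y)=h(X)<\infty$, we have $h(X/Y)=0$, and so $\mathrm{IE}(X)\subset Y$. Now (C2) gives (H2), (H3) and (H4). ∎

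## 4. Induction and extensions

**Lemma 4.1.** *Let $H\le\Gamma$ be amenable groups, and let $M$ be an $H$-module of finite entropy.*

1. *$\lambda_H(M)\le\lambda_\Gamma(\operatorname{Ind}_H^\Gamma M)$.*
2. *If $\Gamma$ is an increasing union of subgroups $\Gamma_n\ge H$, then $\lambda_\Gamma(\operatorname{Ind}_H^\Gamma M)=\sup_n\lambda_{\Gamma_n}(\operatorname{Ind}_H^{\Gamma_n}M)$.*
3. *If $\Gamma/H$ has a $\Gamma$-invariant total order, equality holds in part 1.*

*Proof.* Part 1 holds because induction is exact and preserves entropy.

For part 2, put $M_n=\operatorname{Ind}_H^{\Gamma_n}M$. A submodule $W$ of $\operatorname{Ind}_H^\Gamma M$ is the increasing union of the modules induced from $W\cap M_n$. Hence $\operatorname{ent}_{\Gamma_n}(W\cap M_n)\to\operatorname{ent}_\Gamma(W)$. A finite chain with strictly increasing entropies therefore meets $M_n$ in such a chain for large $n$. The other inequality is part 1.

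For part 3 we may assume that $M$ is critical. Let $W\ne0$ be a submodule of $\operatorname{Ind}M=\bigoplus_{gH}gM$. Consider the elements of $W$ supported on cosets $\le H$. Their components at $H$ form a nonzero $H$-submodule $M'\subset M$.

Given a finite set $E\subset M'$, choose a finite set $\tilde E$ of such elements lifting it. We claim that
$$\Big|\sum_{s\in F}s\tilde E\Big|\ge\Big|\sum_{s\in F}sE\Big|$$
for every finite $F\subset\Gamma$. Write $F=\bigsqcup g_iF_i$ with $F_i\subset H$ and $g_1H<g_2H<\cdots$. For each element of $\sum_{s\in F_i}sE$ fix one lift in $\sum_{s\in F_i}s\tilde E$. Different choices of these lifts $x_i$ give different sums $\sum g_ix_i$, as one sees at the largest index where the choices differ. This proves the claim.

Thus $\operatorname{ent}_\Gamma(W)\ge\operatorname{ent}_H(M')=\operatorname{ent}_H(M)=\operatorname{ent}_\Gamma(\operatorname{Ind}M)$. So $\operatorname{Ind}M$ is critical. ∎

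We will obtain invariant orders as follows. Suppose a possibly transfinite chain $(\Gamma_\alpha)$ descends from $\Gamma$ to $H$, with $\Gamma_{\alpha+1}=\ker(\phi_\alpha:\Gamma_\alpha\to\mathbb Q)$ and with intersections at limit ordinals. Then $\Gamma/H$ is invariantly ordered by
$$gH<g'H\iff \phi_\alpha(g^{-1}g')>0,\quad\text{where }g^{-1}g'\in\Gamma_\alpha\setminus\Gamma_{\alpha+1}.\tag{4}$$

The next lemma is a version of Hilbert's basis theorem modulo null modules.

**Lemma 4.2.** *Let $D=C\rtimes\langle t\rangle$ be amenable and left-orderable, with $t\ne1$. Let $f=\sum_{i=0}^dt^if_i$, where $d\ge1$, $f_i\in\mathbb ZC$ and $f_0,f_d\ne0$. Then $\lambda_D(f)\le d+\lambda_C(f_d)$.*

*Proof.* Let $M=\mathbb ZD/\mathbb ZDf$, and let $M_n$ be the image of $\bigoplus_{i=0}^nt^i\mathbb ZC$. Over the Ore domain $\mathbb ZC$, the module $M$ has rank $d$.

For $n\ge d$, comparison of leading coefficients shows that $a\mapsto t^na$ identifies $B=\mathbb ZC/\mathbb ZCf_d$ with $M_n/M_{n-1}$, up to twisting by an automorphism of $C$. For a $D$-submodule $W\subset M$, let $B_n(W)\subset B$ correspond to the image of $W\cap M_n$. Multiplication by $t$ gives $B_n(W)\subset B_{n+1}(W)$. Put $B(W)=\bigcup_nB_n(W)$.

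It suffices to prove the following: if $W\subset W'$ have equal rank and $B(W')/B(W)$ is null, then $V=W'/W$ is null.

Put $V_n=(W'\cap M_n)/(W\cap M_n)$. This is a torsion submodule of a finitely generated $\mathbb ZC$-module. It embeds in the quotient of that module by a free submodule of maximal rank. This quotient is finitely generated and torsion, so $\operatorname{ent}_C(V_n)<\infty$. Moreover,
$$\operatorname{ent}_C(V_n/V_{n-1})=\operatorname{ent}_C(B_n(W'))-\operatorname{ent}_C(B_n(W))\longrightarrow0.$$
Hence $\operatorname{ent}_C(V_n)=o(n)$.

Let $E\subset V$ be finite. Multiplying $E$ by a power of $t$ does not change its entropy, so we may assume $E\subset V_m$ for some $m$. Then $E+tE+\dots+t^{n-1}E\subset V_{m+n}$, and (1) gives $\operatorname{ent}_D(E)=0$. ∎

**Proposition 4.3.** *Let $\Gamma$ be amenable, and let $N\lhd\Gamma$ have (F). If every nontrivial subgroup of $\Gamma/N$ maps onto $\mathbb Z$, then $\Gamma$ has (F).*

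*Proof.* Taking successive kernels of maps onto $\mathbb Z$ gives a transfinite chain $(\Gamma_\alpha)$ from $\Gamma$ down to $N$. By (4), every $\Gamma/\Gamma_\alpha$ has an invariant order. In particular $\Gamma/N$, and hence $\Gamma$, is left-orderable. Lemma 4.1 gives $\lambda_\Gamma(f)=\lambda_{\Gamma_\alpha}(f)$ for $0\ne f\in\mathbb Z\Gamma_\alpha$.

We prove $\lambda_\Gamma(f)<\infty$ by induction on $|\operatorname{supp}f|$. After a left translation, $1\in\operatorname{supp}f$. If $\operatorname{supp}f\subset N$, we are done. Otherwise, for some $\alpha$, the support lies in $D=\Gamma_\alpha$ but not in $C=\Gamma_{\alpha+1}$. A left translate of $f$ then has the form in Lemma 4.2, and $f_d$ has smaller support than $f$. Hence $\lambda_\Gamma(f)\le d+\lambda_\Gamma(f_d)<\infty$. ∎

## 5. Locally nilpotent groups

**Theorem 5.1.** *Every torsion-free locally nilpotent group has (F).*

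Together with Propositions 4.3 and 3.1, this proves Theorem A.

The difficulty is that $f$ can acquire new factors whenever roots of group elements are adjoined. We need a noncommutative analogue of the Ritt–Gourin theorem [Ri, Go] on factors of polynomials in fractional powers of the variables.

By a *$\mathbb Q$-group* we mean the rational Malcev completion of a finitely generated torsion-free nilpotent group. Such groups are uniquely divisible and correspond to finite-dimensional nilpotent Lie algebras over $\mathbb Q$. Every proper subalgebra lies in an ideal of codimension one. So, by (4), Lemma 4.1(3) applies to every inclusion of $\mathbb Q$-groups. A $\mathbb Q$-group of dimension at least two maps onto $\mathbb Q^2$.

### 5.1. Edge polynomials

Let $N$ be a $\mathbb Q$-group, let $\pi=(\psi,\phi):N\to\mathbb Q^2$ be a surjective homomorphism, and put $K=\ker\phi$. Call the line $\pi(K)$ *horizontal*.

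For $0\ne g\in\mathbb CN$, the *Newton polygon* of $g$ is the convex hull of $\pi(\operatorname{supp}g)$. An *edge direction* of $g$ is a line through $0$ parallel to an edge of this polygon; a segment counts as its own edge. Since $\mathbb CN$ is a domain, Newton polygons add under multiplication. So the edge directions of $fg$ are those of $f$ together with those of $g$.

Let $\mathcal M$ be the cancellative commutative monoid of nonzero elements of $\mathbb C[z^r:r\in\mathbb Q]$ modulo units. The units are the nonzero monomials.

**Lemma 5.2.** *Let $w$ be a non-horizontal edge direction of $g_0$. There is a multiplicative map $\delta:\mathbb CN\setminus\{0\}\to\mathcal M$ with the following properties.*

1. *$\delta$ is trivial on $N$ and on $\mathbb CK\setminus\{0\}$.*
2. *Whether $\delta(g)=1$ depends only on $\operatorname{supp}g$.*
3. *If $\pi(\operatorname{supp}g)$ lies in a subgroup $\Lambda$, and a character $\chi:\Lambda\to\mathbb C^\times$ is trivial on $\Lambda\cap w$, then $\delta\big(\sum_s\chi(\pi s)g_ss\big)=\delta(g)$.*
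4. *$\delta(g_0)\ne1$.*

*Proof.* Replace $\psi$ by a suitable $\pm(\psi-\mu\phi)$ with $\mu\in\mathbb Q$. We may then assume that $w$ is the vertical axis and that $\psi$ attains its maximum on the polygon of $g_0$ along an edge.

The series $N>K>\ker\pi\ge\gamma_2N\ge\gamma_3N\ge\cdots$ is central and has torsion-free factors. It gives a bi-invariant total order on $N$ that compares $\phi$ first and $\psi$ second.

Put $\mathcal U=\pi^{-1}(0,1)$. For $u\in\mathcal U$ let $c_u(s)=su^{-\phi(s)}$, and let $E_u(g)$ be the set of points of $\operatorname{supp}g$ at which $c_u$ is largest. Thus, for $s\in\operatorname{supp}g$,
$$s\in E_u(g)\iff s^{-1}s'\le u^{\phi(s')-\phi(s)}\quad\text{for all }s'\in\operatorname{supp}g.\tag{5}$$
The set $E_u(g)$ lies in one coset $cu^{\mathbb Q}$, so $\phi$ is injective on it. Define
$$[g]_u=\sum_{s\in E_u(g)}g_sz^{\phi(s)},\qquad \delta(g)=\prod_{u\in\mathcal U}[g]_u\in\mathcal M.$$
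Two distinct elements of $E_u(g)$ determine $u$, because roots are unique. So all but finitely many factors are units. Properties 1–3 follow directly from the definition.

*Multiplicativity.* Let $c$ be the maximum of $c_u$ on $\operatorname{supp}g$, and put $u'=cuc^{-1}$. For $a\in\operatorname{supp}f$ and $b\in\operatorname{supp}g$,
$$c_u(ab)=a\,c_u(b)\,u^{-\phi(a)}\le a\,c\,u^{-\phi(a)}=c_{u'}(a)\,c.$$
So $c_u(ab)$ is largest exactly when $a\in E_{u'}(f)$ and $b\in E_u(g)$. These terms contribute $[f]_{u'}[g]_u\ne0$. Hence $[fg]_u=[f]_{u'}[g]_u$.

It remains to check that $u\mapsto u'$ is a bijection of $\mathcal U$. We have $u'=sus^{-1}$ for every $s\in E_u(g)$. Conjugating (5) by $s$ shows that $s\in E_u(g)$ if and only if $s$ maximizes $s'\mapsto(sus^{-1})^{-\phi(s')}s'$ on $\operatorname{supp}g$. Thus the preimages of a given $u'$ are the elements $s^{-1}u's$, where $s$ maximizes $s'\mapsto u'^{-\phi(s')}s'$. Maximizers exist, and any two differ by a left factor in $u'^{\mathbb Q}$. So there is exactly one preimage.

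*Property 4.* Let $F\subset\operatorname{supp}g_0$ be the set where $\psi$ is maximal. Among the elements of $F$ with smallest $\phi$, let $s$ be the largest. For each $s'\in F$ with $r=\phi(s')-\phi(s)>0$, form $(s^{-1}s')^{1/r}\in\mathcal U$. There is at least one such element; let $u$ be the largest.

Then the inequality in (5) holds for all $s'\in\operatorname{supp}g_0$. For $s'\notin F$, compare the values of $\psi$. For $s'\in F$, use the choices of $s$ and $u$, together with the fact that positive rational powers preserve a bi-invariant order. Equality holds for some $s'\ne s$. So $|E_u(g_0)|\ge2$, and $\delta(g_0)\ne1$. ∎

### 5.2. Bounded splitting

Put $N_n=\pi^{-1}(\frac1n\mathbb Z^2)$ and $K_n=K\cap N_n$. These subgroups are normal in $N$. For a number field $k\subset\mathbb C$, let $R_n^k$ be the Ore localization of $kN_n$ at $kK_n\setminus\{0\}$, and put $R_n=R_n^{\mathbb Q}$. This is a skew Laurent polynomial ring over a division ring. It is Euclidean for the degree, defined as highest exponent minus lowest exponent.

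A domain of finite dimension over a division subring is a division ring. Hence $R_n^k$ is obtained by inverting just $\mathbb ZK_1\setminus\{0\}$, and
$$R_n^k=\bigoplus_{v\in N_n/N_1}k\otimes_{\mathbb Q}s_vR_1,\tag{6}$$
where the $s_v$ are coset representatives.

Write $R=R_n^k$. By Lemma 5.2(1), each $\delta$ extends multiplicatively to $R\setminus\{0\}$ through $\delta(a^{-1}b)=\delta(b)$. The extension is trivial on units. For nonzero $p,p'\in R$ we have
$$R/Rp\cong R/Rp'\ \Longrightarrow\ \delta(p)=\delta(p').\tag{7}$$
To prove this, induct on the common degree of $p$ and $p'$. Degree zero is clear. Otherwise an isomorphism sends the class of $1$ to that of some $a\ne0$ with $\deg a<\deg p'$. Then $Ra+Rp'=R$, $Ra\cap Rp'=Rpa$, and $pa=bp'$ for some $b$. So $R/Ra\cong Rp'/Rbp'\cong R/Rb$. By induction $\delta(a)=\delta(b)$, and cancellation gives (7).

**Lemma 5.3.** *Suppose $g\in\mathbb ZN_1$ has two distinct non-horizontal edge directions, and $R_1/R_1g$ is simple. Then the length of the $R_n$-module $R_n/R_ng$ is bounded independently of $n$.*

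*Proof.* Let $\delta_1,\delta_2$ be given by Lemma 5.2 for the two directions $w_1,w_2$. We fix three constants that do not depend on $n$.

* Let $d$ be the degree of $g$ in $R_1$.
* Choose nonzero $a_j\in\mathbb Z^2$ orthogonal to $w_j$, and put $e=|\det(a_1,a_2)|$.
* Choose $m$ such that no $(m+1)$st power of a nonunit divides $\delta_1(g)$ or $\delta_2(g)$. This is possible because a substitution $z\mapsto z^b$ preserves the multiplicities of nonzero roots.

Let $k=\mathbb Q(\exp(2\pi i/n))$, $R=R_n^k$, $V=R/Rg$ and $V_1=R_1/R_1g$. Extension of scalars cannot decrease length, so it suffices to bound the length of $V$. By (6), $V=\bigoplus_vk\otimes s_vV_1$.

The character group $\Xi$ of $N_n/N_1$ acts on $kN_n$ by $s\mapsto\chi(s)s$, and $\operatorname{Gal}(k/\mathbb Q)$ acts on coefficients. The group $\Theta$ they generate preserves supports and fixes $g$. So it acts on $R$, and semilinearly on $V$.

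A $\Theta$-invariant submodule of $V$ is graded by $N_n/N_1$ and, by Galois descent, defined over $\mathbb Q$. If it is nonzero, it meets some $s_vV_1$ nontrivially, so it contains $V_1$ and equals $V$. Therefore $V$ is the sum of the $\Theta$-translates of one simple submodule. Write
$$V\cong\bigoplus_{i=1}^rR/Rp_i,$$
where the summands are simple and are $\Theta$-twists of one another.

By (7) and the Jordan–Hölder theorem, $\delta_j(g)=\prod_i\delta_j(p_i)$. Since $\delta_j(g)\ne1$, Lemma 5.2(2) gives $\delta_j(p_i)\ne1$ for every $i$. So at most $m$ summands have any given value of $\delta_j$. In particular, each isomorphism type occurs at most $m$ times.

Identify $\Xi$ with $\mathbb Z^2/n\mathbb Z^2$, letting $a$ correspond to $s\mapsto\exp(2\pi i\,a\cdot\pi(s))$. Let $\Xi_j$ be generated by $a_j$. By Lemma 5.2(3), $\Xi_j$ preserves $\delta_j$. Its orbits on the isomorphism types of summands therefore have size at most $m$. Since $[\Xi:\Xi_1\Xi_2]\le e$, each $\Xi$-orbit has size at most $em^2$.

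Finally, the sum of the isotypic components in one $\Xi$-orbit is graded. So it meets $k\otimes V_1$ in a nonzero $R_1^k$-submodule. These intersections are independent, and $k\otimes V_1$ has length at most $d$. Hence there are at most $d$ orbits, and $r\le dem^3$. ∎

### 5.3. Proof of Theorem 5.1

A torsion-free locally nilpotent group $G$ is amenable and left-orderable. Given $0\ne f\in\mathbb ZG$, exhaust $G$ by an increasing sequence of finitely generated subgroups $G_i\supset\operatorname{supp}f$. Let $G_i^{\mathbb Q}$ be their Malcev completions. By Lemma 4.1,
$$\lambda_G(f)=\sup_i\lambda_{G_i}(f)\le\sup_i\lambda_{G_i^{\mathbb Q}}(f)=\lambda_{G_1^{\mathbb Q}}(f).$$
So it suffices to treat a $\mathbb Q$-group $N$. We induct on its dimension. Dimension zero is trivial.

**Dimension one.** Here $N=\mathbb Q$, and we may take $f\in\mathbb Z[x^{\pm1}]$. By Lemma 4.1(2), we must bound the $\lambda$ of $\mathbb Z[y^{\pm1}]/(f(y^n))$ independently of $n$.

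For irreducible $q$, every proper quotient of $\mathbb Z[y^{\pm1}]/(q)$ is finite. So this module has $\lambda\le1$, and it is null if $q$ is cyclotomic. The content of $f(y^n)$ is independent of $n$. It therefore suffices to bound the number of irreducible factors of $y^n-\theta$ over $\mathbb Q(\theta)$, for each nonzero root $\theta$ of $f$ that is not a root of unity.

The logarithmic Weil height $\operatorname{ht}(\theta)$ is positive by Kronecker's theorem. A monic factor of degree $l\geq1$ has constant term $b$ with $b^n=\pm\theta^l$. So $\operatorname{ht}(b)=(l/n)\operatorname{ht}(\theta)>0$. By Northcott's theorem, positive heights in $\mathbb Q(\theta)$ have a positive lower bound. Hence so does $l/n$, and the number of factors is bounded.

**Dimension at least two.** Choose a surjection $\pi:N\to\mathbb Q^2$ with $f\in\mathbb ZN_1$. By induction $\ker\pi$ has (F), so $N_1$ has (F) by Proposition 4.3. It thus suffices to prove
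$$\lambda_N(\operatorname{Ind}_{N_1}^NS)<\infty$$
for every critical $N_1$-module $S$ of finite entropy. We may replace $S$ by any nonzero submodule, since the quotient is null.

For a line $\ell\subset\mathbb Q^2$ through $0$, put $K^\ell=\pi^{-1}(\ell)$ and $K_1^\ell=K^\ell\cap N_1$.

*Case 1: for some $\ell$, a nonzero $v\in S$ is killed by a nonzero $a\in\mathbb ZK_1^\ell$.* We may assume that $v$ generates $S$. Then $\operatorname{Ind}S$ is a quotient of $\mathbb ZN/\mathbb ZNa$. By Lemma 4.1(3) and induction, $\lambda_N(a)=\lambda_{K^\ell}(a)<\infty$.

*Case 2: $S$ is torsion-free over every $\mathbb ZK_1^\ell$.* Let $R^\ell$ be the localization of $\mathbb ZN_1$ at $\mathbb ZK_1^\ell\setminus\{0\}$. Then $S$ embeds in $R^\ell\otimes S$. If $S$ is cyclic, this localization is a proper quotient of $R^\ell$, so it has finite length. Any simple submodule of it meets $S$ nontrivially. After passing to cyclic submodules repeatedly, we may assume that $S=\mathbb ZN_1/I$ and that $R^\ell\otimes S$ is simple for three fixed distinct lines $\ell$.

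Let $\mathcal E$ be the set of lines that are edge directions of *every* nonzero element of $I$. For any $\ell$, write $R^\ell I=R^\ell g_\ell$ with $g_\ell\in I$. Each nonzero $p\in I$ satisfies $ap=bg_\ell$ for some nonzero $a\in\mathbb ZK_1^\ell$ and some $b\in\mathbb ZN_1$. So the edge directions of $g_\ell$ other than $\ell$ are exactly the members of $\mathcal E\setminus\{\ell\}$.

Since $g_\ell$ is not a unit of $R^\ell$, it has such a direction. This holds for every $\ell$, so $|\mathcal E|\ge2$. For one of the three fixed lines, then, $g=g_\ell$ has two edge directions other than $\ell$. Change coordinates by $GL_2(\mathbb Z)$ to make this line horizontal. Lemma 5.3 now bounds the length of $R_n/R_ng$, which is the localization of $S_n=\operatorname{Ind}_{N_1}^{N_n}S$.

This length also bounds $\lambda_{N_n}(S_n)$. To see this, we check that every subquotient of $S_n$ that is torsion over $\mathbb ZK_1$ is null. As an $N_1$-module, $S_n$ is a finite direct sum of conjugates of $S$. Each conjugate is critical and torsion-free over $\mathbb ZK_1$. If $W'/W$ is a nonzero torsion subquotient of a conjugate, then $W\ne0$, so $W'/W$ is null. A torsion subquotient of the sum is filtered by torsion subquotients of the summands. It is therefore null over $N_1$, and hence over $N_n$.

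So $\sup_n\lambda_{N_n}(S_n)<\infty$. Lemma 4.1(2), applied to $N=\bigcup_nN_{n!}$, finishes the proof of Theorem 5.1, and with it Theorem A. ∎

## 6. Proof of Corollary B

We first show that $\Gamma$ either satisfies the hypothesis of Theorem A or contains an infinite elementary abelian $p$-group for some prime $p$. In the first case it is virtually torsion-free, and in the second it is not.

Suppose $\Gamma$ is amenable and linear. By the Tits alternative and the Lie–Kolchin–Malcev theorem, a finite-index subgroup has a unipotent normal subgroup $N$ with quotient $\mathbb Z^d$. In characteristic zero, $N$ is torsion-free nilpotent, and Theorem A applies. In characteristic $p$, the group $N$ is nilpotent of finite exponent. If it is finite, $\Gamma$ is polycyclic-by-finite. Otherwise a maximal abelian normal subgroup of $N$, being self-centralizing, is infinite. It then contains an infinite elementary abelian group.

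Suppose $\Gamma$ is metabelian. Then $[\Gamma,\Gamma]$ is a Noetherian module over the group ring of the abelianization, so its torsion subgroup has finite exponent. If that subgroup is infinite, we are in the second case. If it is finite, a finite-index subgroup $\Gamma_1$ meets it trivially, because $\Gamma$ is residually finite [Ha]. Put $N=\Gamma_1\cap[\Gamma,\Gamma]$, and shrink $\Gamma_1$ so that $\Gamma_1/N$ is free abelian. Then Theorem A applies.

In the second case we use Meyerovitch's construction [Me]. Choose finite subgroups $H_n$, $n\in\mathbb N$, with pairwise trivial intersections and $\sum_n|H_n|^{-1}<1$. Put
$$X=\Big\{x\in\mathbb F_2^\Gamma:\sum_{a\in H_n}x_{sa}=0\text{ for all }s\in\Gamma,\ n\in\mathbb N\Big\}.$$
Its dual is the quotient of $\mathbb F_2\Gamma$ by a sum of submodules isomorphic to $\operatorname{Ind}_{H_n}^\Gamma\mathbb F_2$, one for each $n$. Hence $h(X)\ge(1-\sum_n|H_n|^{-1})\log2>0$.

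A nonzero homoclinic point would have finite support $F$, and every $H_n$ would contain a nonidentity element of $F^{-1}F$. This is impossible, so $\Delta(X)=0$. The subgroup $\mathrm{IE}(X)$ is nonzero and has completely positive entropy [CL, Proposition 7.7 and Corollary 8.4]. The action on it is expansive and violates all of (H1)–(H4). ∎

## 7. Proof of Theorem C

We build a reversible machine whose non-halting configurations form a nowhere dense set of positive measure. Positive measure will give entropy, and nowhere density will exclude homoclinic points. Encoding machines in group rings of products of lamplighter groups is an idea of Grabowski [Gr].

### 7.1. The machine

Let $\Omega=\{0,1\}^{\mathbb Z}\times\{0,1\}^{\mathbb Z}$ carry its Haar probability measure. Write $S$ for the shift, $(S\eta)_i=\eta_{i+1}$. The group $\mathbb Z^2$ acts on $\Omega$ by shifting the two sequences independently. Let $Y$ be the product of $\Omega$ with a set of six states, and let $\mu$ be Haar measure times counting measure.

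**Lemma 7.1.** *There are a homeomorphism $\tau$ of $Y$ and a clopen set $E\subset Y$ with the following properties. On each piece of a finite clopen partition, $\tau$ is an element of $\mathbb Z^2$ combined with a change of state. The open set $O=\bigcup_{n\in\mathbb Z}\tau^nE$ is dense, and $\mu(Y\setminus O)\ge\frac12$.*

*Proof.* Define a partial map $\beta$ of $W=\Omega\times\{0,1,2\}$ by
$$\begin{aligned}
(\eta,\omega,0)&\mapsto(\eta,\omega,1)&&\text{if }(\eta_0,\eta_1,\eta_2)=(1,0,0),\\
(\eta,\omega,1)&\mapsto(S\eta,S\omega,1)&&\text{if }\eta_1=0,\\
(\eta,\omega,1)&\mapsto(\eta,\omega,2)&&\text{if }\eta_1=1,\\
(\eta,\omega,2)&\mapsto(S^{-1}\eta,S\omega,2)&&\text{if }\eta_0=\omega_0=0.
\end{aligned}$$
The images of the first two rules are distinguished by $\eta_0$, and those of the last two by $\eta_1$. So $\beta$ is injective. No point in state $0$ is in its range.

On $Y=W\times\{+,-\}$ define a bijection $\rho$ by
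$$\rho(w,\pm)=\begin{cases}(\beta^{\pm1}w,\pm)&\text{if }\beta^{\pm1}w\text{ is defined},\\(w,\mp)&\text{otherwise}.\end{cases}$$
Let $\sigma$ send $(\eta,\omega,0,+)$ to $(S\eta,\omega,0,+)$ and fix all other points. Put $\tau=\sigma\rho$.

Let $E=E_0\times\{+,-\}$, where $E_0$ consists of the points in state $2$ with $\eta_0=1$, together with the points in states $1$ and $2$ that are outside the range of $\beta$.

From now on assume that $\eta$ has ones arbitrarily far in both directions, as it does almost surely. The forward $\beta$-path from $(\eta,\omega,0)$ is a single point unless $\eta_0\cdots\eta_{n+1}=10^n1$ for some $n\ge2$. In that case it passes through $(S^j\eta,S^j\omega,1)$ for $0\le j\le n$. It then passes through $(S^{n-j}\eta,S^{n+j}\omega,2)$ for $j=0,1,\dots$, stopping as soon as $j=n$ or $\omega_{n+j}=1$. So the path is finite, and it meets $E_0$ exactly when
$$\omega_n=\dots=\omega_{2n-1}=0.\tag{8}$$

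The $\tau$-orbit of $(\eta,\omega,0,+)$ goes out along this path, comes back, and arrives at $(S\eta,\omega,0,+)$. The whole orbit thus consists of the doubled paths starting at $(S^i\eta,\omega,0)$, $i\in\mathbb Z$. It avoids $E$ if (8) fails for all $n\ge2$. This event has probability at least $1-\sum_{n\ge2}2^{-n}=\frac12$.

For density, suppose in addition that $\eta$ contains every finite word and that $\omega_i=0$ for all large $i$. Such points are dense in $Y$. The backward $\beta$-path from such a point is finite, because all runs of zeros in $\eta$ are finite. It ends either in $E_0$ or at a point $(\eta',\omega',0)$, where $\eta'$ and $\omega'$ are shifts of $\eta$ and $\omega$. In the latter case $\omega'$ satisfies (8) for some $n\ge2$, and $\eta'$ contains $10^n1$. In both cases the $\tau$-orbit meets $E$. ∎

The map $\tau$ preserves $\mu$, which has full support. By Poincaré recurrence, $\bigcup_{j\ge0}\tau^jE$ has full measure in $O$. Therefore
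$$\bigcup_{j\ge0}\tau^jE\ \text{ is dense in }Y.\tag{9}$$

### 7.2. The action

Write $H=L\times L=B\rtimes\mathbb Z^2$, where $B=\widehat\Omega$. Put $\Gamma=H\times\langle t\rangle$ and $R=\mathbb Z[\frac12]H$. The Fourier transform identifies $\mathbb Z[\frac12]B$ with the ring of locally constant functions $\Omega\to\mathbb Z[\frac12]$. So each clopen set $F\subset Y$ gives a diagonal idempotent $1_F\in M_6(R)$.

Suppose that on the piece $F_j$ of the partition, $\tau$ applies $v_j\in\mathbb Z^2$ and changes the state $q_j$ to $q_j'$. With matrix units $e_{q'q}$, put $U=\sum_jv_je_{q_j'q_j}1_{F_j}$. Then
$$U\in GL_6(R),\qquad U1_FU^{-1}=1_{\tau F}.$$

Choose a power $c$ of $2$ so large that
$$\Phi=cU\in M_6(2\mathbb ZH),\qquad b=c1_E\in M_6(\mathbb ZH),\qquad \|\Phi^{-1}\|_1<1.$$
Put $A=tI-\Phi$, and define
$$M=\mathbb Z\Gamma^6/(\mathbb Z\Gamma^6A+\mathbb Z\Gamma^6b),\qquad X=\widehat M.$$
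This action is finitely presented. It is expansive by (C1), since $A$ has the inverse $-\sum_{n\ge0}t^n\Phi^{-n-1}$ over $\ell^1(\Gamma)$.

### 7.3. The homoclinic group is trivial

We have $X=\{x\in((\mathbb R/\mathbb Z)^\Gamma)^6:xA^*=xb^*=0\}$. Let $x\in\Delta(X)$. By (C1) it lifts to a row $\xi\in\ell^1(\Gamma)^6$. Write the column $y=\xi^*$ as $\sum_nt^ny_n$, with $y_n\in\ell^1(H)^6$.

The columns $Ay$ and $by$ are summable and have integer coefficients, so they are finitely supported. Thus
$$a_n:=y_{n-1}-\Phi y_n\in\mathbb ZH^6\quad\text{for all }n,$$
and there is $n_0$ such that $a_n=0$ and $by_n=0$ whenever $|n|\ge n_0$.

For $n\le-n_0$ we have $y_n=\Phi^{-j}y_{n-j}$ for every $j\ge0$, so $y_n=0$. The recursion $y_n=\Phi^{-1}(y_{n-1}-a_n)$ then gives $y_n\in R^6$ for all $n$.

For $j\ge0$ we have $y_{n_0+j}=\Phi^{-j}y_{n_0}$. Hence $1_EU^{-j}y_{n_0}=0$, that is,
$$1_{\tau^jE}\,y_{n_0}=0.$$
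Write $y_{n_0}$ as a finite sum $\sum_{v\in\mathbb Z^2}f_vv$, where each $f_v$ is a locally constant function on $Y$. Every $f_v$ vanishes on the dense set (9), so $y_{n_0}=0$.

Thus $y_n=0$ for $n\ge n_0$. Downward induction using $y_{n-1}=\Phi y_n+a_n$ shows that every $y_n$ has integer coefficients. So $x=0$.

### 7.4. The entropy is positive

Let $J\subset R^6$ be the union of the modules of rows $R^61_F$, over all clopen $F\subset O$. Since $O$ is $\tau$-invariant, $JU=J$. Make $R^6/J$ a $\Gamma$-module by letting $t$ act as right multiplication by $\Phi$.

Sending generators to standard basis vectors defines a homomorphism $M\to R^6/J$. Its image contains the $H$-module
$$\Lambda=\mathbb ZH^6/(J\cap\mathbb ZH^6),$$
and $t\Lambda\subset2\Lambda$.

Let $D\subset\Lambda$ be finite, with image $\bar D$ in $\Lambda/2\Lambda$, and let $F\subset H$ be finite. Choose in $\sum_{s\in F}sD$ one representative of each element of $\sum_{s\in F}s\bar D$. As the $d_i$ range over these representatives, the sums $\sum_{i=0}^{n-1}t^id_i$ are distinct. Indeed, reduction modulo $2\Lambda$ determines $d_0$; then subtract $d_0$, cancel $t$, and repeat. By (1), $\operatorname{ent}_\Gamma(D)\ge\operatorname{ent}_H(\bar D)$. Therefore
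$$h(X)\ge\operatorname{ent}_H(\Lambda/2\Lambda).$$

Let $J_0\subset\mathbb ZB^6$ consist of the elements that, as functions on $Y$, vanish outside $O$. Let $\bar J_0$ be its image in $\mathbb F_2B^6$. Then $J\cap\mathbb ZH^6=\bigoplus_{v\in\mathbb Z^2}vJ_0$, so
$$\Lambda/2\Lambda\cong\operatorname{Ind}_B^H(\mathbb F_2B^6/\bar J_0).$$

For a finite subgroup $B_0\le B$, the space $\mathbb QB_0^6$ consists of the functions constant on the atoms of a partition of $Y$ into sets of measure $1/|B_0|$. At most $\mu(O)|B_0|$ atoms lie in $O$. So $J_0\cap\mathbb ZB_0^6$ has rank at most $\mu(O)|B_0|$, and its image modulo $2$ has at most $2^{\mu(O)|B_0|}$ elements.

An exhaustion of $B$ by finite subgroups is a Følner sequence. Peters' formula therefore gives $\operatorname{ent}_B(\bar J_0)\le\mu(O)\log2$. Hence
$$h(X)\ge(6-\mu(O))\log2\ge\tfrac12\log2.$$
This proves Theorem C. ∎

## References

* [BGL] S. Barbieri, F. García-Ramos, H. Li, *Markovian properties of continuous group actions: algebraic actions, entropy and the homoclinic group*, Adv. Math. 397 (2022); arXiv:1911.00785.
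* [CL] N.-P. Chung, H. Li, *Homoclinic groups, IE groups, and expansive algebraic actions*, Invent. Math. 199 (2015), 805–858; arXiv:1103.1567.
* [ES] M. Einsiedler, K. Schmidt, *The adjoint action of an expansive algebraic $\mathbb Z^d$-action*, Monatsh. Math. 135 (2002), 203–220.
* [GL] F. García-Ramos, H. Li, *Local entropy theory and applications*, arXiv:2401.10012.
* [Go] E. Gourin, *On irreducible polynomials in several variables which become reducible when the variables are replaced by powers of themselves*, Trans. Amer. Math. Soc. 32 (1930), 485–501.
* [Gr] Ł. Grabowski, *On Turing dynamical systems and the Atiyah problem*, Invent. Math. 198 (2014), 27–69.
* [Ha] P. Hall, *On the finiteness of certain soluble groups*, Proc. London Math. Soc. (3) 9 (1959), 595–622.
* [Li] H. Li, *Compact group automorphisms, addition formulas and Fuglede–Kadison determinants*, Ann. of Math. 176 (2012), 303–347.
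* [LS] D. Lind, K. Schmidt, *Homoclinic points of algebraic $\mathbb Z^d$-actions*, J. Amer. Math. Soc. 12 (1999), 953–980.
* [Me] T. Meyerovitch, *Pseudo-orbit tracing and algebraic actions of countable amenable groups*, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1701.01318.
* [Ri] J. F. Ritt, *A factorization theory for functions $\sum a_ie^{\alpha_ix}$*, Trans. Amer. Math. Soc. 29 (1927), 584–596.
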